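\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Rigidity of Mather's $\beta$-function on KAM sets for smooth billiards and quasianalytic continuation without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
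\maketitle

\begin{abstract}
Fierobe, Kaloshin and Trujillo showed that if the $\beta$-functions of two analytic billiard-like maps agree on a positive measure set of KAM rotation numbers near $0$, then they agree on the whole KAM set near $0$. We prove that the table need not be analytic. The same rigidity holds for Birkhoff and outer billiards in all $C^\infty$ convex domains of positive curvature, and more generally for maps that are analytic in only one of their two variables. Positive measure can be weakened to a logarithmic condition, which is met by a fixed sequence tending to $0$. For Birkhoff billiards the result also holds near every smooth Diophantine invariant circle, and on the Diophantine set of the whole range $[0,1/2]$ for tables close to an ellipse. In general the continuation is not global: we give two analytic billiard-like maps whose $\beta$-functions agree up to a resonance and differ immediately after it.
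\end{abstract}

\section{Introduction}

Kac's question on hearing the shape of a drum \cite{Kac} has a dynamical counterpart, in which eigenvalues are replaced by lengths of periodic billiard trajectories. For a convex table, the maximal lengths marked by rotation number are encoded by \emph{Mather's $\beta$-function}. This convex function is defined for any exact symplectic twist map $T$: the number $\beta_T(a)$ is the least average action of an orbit of rotation number $a$, see \cite{Siburg}.

Part of $\beta_T$ can already carry a lot of information, as the deformational rigidity results of \cite{DKW,Helfter} show. For a smooth table, the asymptotic expansion of $\beta$ at $0$ is equivalent to the sequence of \emph{Marvizi--Melrose invariants} \cite{MM,Siburg}, the first of which is the perimeter. These invariants do not determine the table \cite{BK}. Fierobe, Kaloshin and Trujillo \cite[Question 1]{FKT} asked the following.

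\begin{quote}
Do the values of $\beta_T$ on a set of positive measure determine $\beta_T$?
\end{quote}

They gave a partial answer in terms of Lazutkin's Diophantine sets
\begin{equation}\label{eq:D}
D(\gamma,\tau)=\{a\in\R:\ |na-m|\ge\gamma|m|n^{-\tau}\ \text{ for all } m\in\Z,\ n\in\Z_{>0}\},
\qquad 0<\gamma<1,\ \tau\ge1 .
\end{equation}
For two \emph{analytic} billiard-like maps there is $\varrho>0$ such that equality of the $\beta$-functions on a positive measure subset of $D(\gamma,\tau)\cap(0,\varrho)$ forces equality on all of this set. For analytic standard maps this had been shown in \cite{CMSS}, building on \cite{CMS,MS}; see also \cite{Helfter}. All these works run a KAM scheme with a complex rotation number. The map is then evaluated at complex positions, so its analyticity is used from the first step.

\medskip
In this paper we remove the analyticity of the table and weaken the hypothesis of positive measure. Call a nonempty bounded set $E\subset\R$ \emph{thick} if
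\begin{equation}\label{eq:thick}
\int_I\log\dist(a,E)\,da=-\infty
\end{equation}
for a bounded interval $I\supset E$. Sets of positive measure are thick, and so are some sequences tending to $0$. More precisely, we prove the following.
\begin{enumerate}
\item For Birkhoff or outer billiards in two $C^\infty$ convex domains of positive curvature, there is $\varrho>0$ such that equality of the $\beta$-functions on a thick subset of $D(\gamma,\tau)\cap[0,\varrho]$ forces equality on all of this set. This holds for a class of maps which also contains all analytic billiard-like maps (Theorem \ref{thm:rigidity}).
\item For smooth Birkhoff billiards and smooth standard maps, the same holds locally around smooth Diophantine invariant circles, at any distance from integrability. For tables close to an ellipse it holds on all of $D(\gamma,\tau)\cap[0,1/2]$ (Theorem \ref{thm:ellipse}).
\item The question above has a negative answer, even for analytic billiard-like maps and even if the given set is an interval $[0,1/q]$ (Theorem \ref{thm:counter}). So the threshold $\varrho$ cannot be dropped from the theorem of \cite{FKT}.
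\end{enumerate}
Two cases remain open. We do not know whether the values of $\beta$ at small rational or Liouville numbers are determined. Nor do we know whether the continuation is global for Birkhoff tables far from ellipses.

The proof constructs invariant curves with a non-real rotation number $\omega$ for maps that are not analytic. Such a curve is determined by a fundamental annulus, and the dynamics enters only through the gluing of its two boundary circles. We choose the annulus so that the gluing involves only \emph{real} points of the boundary of the table. The angle of reflection is complex, but the reflection law is analytic in that angle for every table. The result is an elliptic boundary value problem, which we solve by a contraction argument starting from the real KAM curves.

Gluing an annulus to define a complex rotation number is an idea of Arnold for circle maps, see \cite{BG}. Elliptic regularizations of the invariant curve equation were studied by Moser \cite{Moser}. Our linear analysis adapts the usual triangular reduction of KAM theory \cite{LM}, with a translation parameter as in \cite{Russmann}. Condition \eqref{eq:thick} comes from the work of Beurling and Carleson on boundary zeros of holomorphic functions \cite{Carleson}. Analytic structure in smooth billiards also appears in \cite{OAI}, under an integrability assumption that we do not make.

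\section{Preliminaries}

We write $\T=\R/\Z$. Smooth means $C^\infty$, and a \emph{table} is a bounded convex planar domain whose boundary is smooth and has positive curvature. All circles wind once around the cylinder. All angle variables have degree one and are lifted to $\R$ when needed.

\subsection{Billiard-like maps and fibrewise analyticity}

As in \cite{FKT}, a \emph{billiard-like map} is a map
\[
T(x,y)=\big(x+y+O(y^2),\ y+O(y^3)\big),\qquad x\in\T,
\]
defined on a neighbourhood of its \emph{boundary circle} $\{y=0\}$, together with a one-form $\lambda=(y^2+O(y^3))\,dx+O(y^2)\,dy$ and a function $S$ such that $T^*\lambda-\lambda=dS$. Here we only ask that $T$, $\lambda$ and $S$ be smooth. We also consider smooth invariant circles of smooth exact symplectic twist maps, along which $d\lambda$ is nondegenerate. We call these \emph{interior circles}.

Orbits on an invariant graph are minimal \cite{Siburg}. Hence, if such a graph has a parametrization with $T\Phi(\theta)=\Phi(\theta+a)$, then
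\begin{equation}\label{eq:beta}
\beta_T(a)=\int_\T S(\Phi(\theta))\,d\theta .
\end{equation}
We allow $\lambda$ to be multiplied by a positive constant and changed by a closed form, and $S$ to be any corresponding primitive. This multiplies $\beta_T$ by a constant and adds an affine function. Our results hold for every such normalization, in particular for the usual function $\beta_\Omega$ of the Birkhoff billiard in $\Omega$, where $-S$ is the length of the chord.

\begin{definition}\label{def:fa}
Let $\Gamma$ be a boundary circle or an interior circle of $T$. The map $T$ is \emph{fibrewise analytic along $\Gamma$} if near $\Gamma$ there are smooth coordinates $(\psi,v)\in\T\times\R$ with $\Gamma=\{v=0\}$, a smooth angle variable $X$ and a smooth real function $P$ such that
\begin{enumerate}
\item[(a)] $dP\wedge dX=d\lambda$, and $\partial_\psi X>0$ on $\Gamma$;
\item[(b)] $\partial_v(\psi\circ T)\neq0$ on $\Gamma$;
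\item[(c)] for some $b>0$ the four functions
\[
X^-=X,\qquad P^-=P,\qquad X^+=X\circ T,\qquad P^+=P\circ T
\]
extend smoothly to $\{\psi\in\R,\ v\in\C,\ |v|<b\}$, and the extensions are holomorphic in $v$.
\end{enumerate}
\end{definition}

No analyticity in $\psi$ is required. Condition (b) is automatic for a boundary circle, where $DT$ is a nontrivial shear along $\Gamma$. The following examples are checked in Appendix \ref{app:models}.

\begin{proposition}\label{prop:examples}
Analytic billiard-like maps, and the Birkhoff and outer billiard maps of any table, are fibrewise analytic along the boundary circle. The Birkhoff billiard map of any table, and the standard map $(x,y)\mapsto(x+y+V'(x),y+V'(x))$ of any smooth periodic potential $V$, are fibrewise analytic along every interior circle.
\end{proposition}

\subsection{KAM families}

Let $K'\subset\R$ be closed and let $I$ be a compact interval. A \emph{KAM family} for $K'$ over $I$ is a $C^{50}$ embedding $\Phi$ of $\T\times I$ into the phase space such that
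\begin{equation}\label{eq:family}
T\Phi(\theta,a)=\Phi(\theta+a,a),\qquad \theta\in\T,\ a\in K'\cap I .
\end{equation}
We make no attempt to optimize the number $50$. We use the real KAM theorem in its classical Whitney-smooth form.

\begin{theorem}[Lazutkin, P\"oschel, Douady]\label{thm:KAM}
Let $K'=D(\gamma',\tau')$ with $0<\gamma'<1$ and $\tau'\ge5$.
\begin{enumerate}
\item[(i)] A billiard-like map $T$ has a KAM family over some interval $[0,a_0]$, with $\Phi(\T\times\{0\})$ equal to the boundary circle. The number $a_0>0$ and the $C^{50}$ norms of $\Phi^{\pm1}$ are controlled by $\gamma'$, $\tau'$ and bounds on finitely many derivatives of $T$.
\item[(ii)] Let $T_0$ be a smooth exact twist map, and let a smooth embedding $\Phi_0$ satisfy \eqref{eq:family} for $T_0$ and for all $a$ in a neighbourhood of a compact interval $I\not\ni0$. Then all exact twist maps sufficiently $C^\infty$-close to $T_0$ have KAM families over $I$, as $C^{50}$-close to $\Phi_0$ as desired.
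\item[(iii)] An interior circle of rotation number $a_*\in K'\setminus\{0\}$ equals $\Phi(\T\times\{a_*\})$ for a KAM family over some interval centred at $a_*$.
\end{enumerate}
\end{theorem}

For (i) see \cite[Theorem 2]{Laz73} and \cite{Laz93}, and also \cite{KP,Popov} for Birkhoff billiards. For (ii) see \cite{Poschel,Douady,Laz93}. Item (iii) reduces to (ii) by linearizing the map on the circle \cite{Yoccoz}, taking a Birkhoff normal form and cutting off the flat remainder.

\subsection{Quasianalyticity properties}

Given a closed set $K\subset\R$, a point $a_*\in K$ and $\delta,\varrho\in(0,1)$, we put
\begin{equation}\label{eq:U}
U(\delta)=\{a+is:\ |a-a_*|<\delta,\ \dist(a,K)^2<s<\delta\},\qquad
K_\varrho=K\cap[a_*-\varrho,a_*+\varrho].
\end{equation}
The domains used in \cite{CMS,FKT} have corners at the endpoints of the gaps of $K$. The domain $U(\delta)$ is tangent to the real axis there, and this lets us apply the argument of \cite{Carleson}.

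\begin{proposition}\label{prop:qa}
Let $F$ be holomorphic on $U(\delta)$, let $\varrho\le\delta/8$, and let $f:K_\varrho\to\C$ satisfy
\begin{equation}\label{eq:lip}
|F(\omega)-f(a)|\le C|\omega-a|,\qquad \omega\in U(\delta),\ a\in K_\varrho .
\end{equation}
If $f$ is not identically zero, then $\int_{K_\varrho}\log|f|>-\infty$ and the zero set of $f$ is not thick.
\end{proposition}

\begin{proof}
Let $d(a)=\dist(a,K_\varrho)$. Define $g(a)=8(a-b)^2(c-a)^2/(c-b)^2$ on each bounded component $(b,c)$ of $\R\setminus K_\varrho$, and $g=2d^2$ elsewhere. Then $g$ is of class $C^{1,1}$ and $2d^2\le g\le8d^2$. So the graph of $g$ over $I=[a_*-2\varrho,a_*+2\varrho]$ lies in $U(\delta)\cup K_\varrho$. Complete this graph by an arc in $U(\delta)$ to a $C^{1,1}$ Jordan curve bounding a domain $V\subset U(\delta)$.

By \eqref{eq:lip}, $F$ extends continuously to $\overline V$ and equals $f$ on $K_\varrho$. In particular $F\not\equiv0$ on $V$. By Kellogg's theorem \cite[Theorem 3.5]{Pom}, a conformal map from the unit disc onto $V$ has a continuous nonvanishing derivative on the closed disc. A nonzero bounded holomorphic function on the disc has boundary values with integrable logarithm of the modulus. Therefore
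\[
\int_I\log|F(a+ig(a))|\,da>-\infty .
\]
This proves the first assertion. If the zero set $E$ of $f$ is nonempty, then $d(a)\le\dist(a,E)$, and \eqref{eq:lip} gives $|F(a+ig(a))|\le C'\dist(a,E)$ on $I$. This proves the second.
\end{proof}

\section{Main results}

Fix $(\gamma,\tau)\in(0,1)\times[1,\infty)$. We treat two cases together.
\begin{itemize}
\item \emph{Boundary case:} $\Gamma$ is a boundary circle, $a_*=0$ and $K=D(\gamma,\tau)\cap[0,\infty)$.
\item \emph{Interior case:} $\Gamma$ is an interior circle of rotation number $a_*\in D(\gamma,\tau)\setminus\{0\}$, and $K=D(\gamma,\tau)$.
\end{itemize}
The sets $U(\delta)$ and $K_\varrho$ are given by \eqref{eq:U}. Our main result extends $\beta_T$ to complex rotation numbers.

\begin{theorem}\label{thm:extension}
Let $T$ be fibrewise analytic along $\Gamma$. There are $\delta,C>0$ and a holomorphic function $\beta_T^*:U(\delta)\to\C$ such that
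\[
|\beta_T^*(\omega)-\beta_T(a)|\le C|\omega-a|\qquad\text{for all }\omega\in U(\delta)\text{ and all }a\in K\text{ with }|a-a_*|<\delta .
\]
\end{theorem}

\begin{remark}\label{rem:uniform}
The proof starts from a KAM family $\Phi$ for $D(\gamma/2,\tau+4)$ over an interval $I$, and uses at most $50$ derivatives of the data in Definition \ref{def:fa}. The number $\delta$ depends only on $I$, on $b$, on the $C^{50}$ norms of $\Phi^{\pm1}$ and of these data, and on lower bounds for the functions $X_0'$, $\kappa$, $|J_0|$ of Subsection \ref{sec:notations}. It does not otherwise depend on $\gamma$ and $\tau$.
\end{remark}

\noindent\textit{Rigidity on KAM sets.} Theorem \ref{thm:extension} gives the following extension of the rigidity theorem of \cite{FKT}.

\begin{theorem}\label{thm:rigidity}
Let $T_1$ and $T_2$ be fibrewise analytic along $\Gamma_1$ and $\Gamma_2$. Assume that both are boundary circles, or that both are interior circles with the same rotation number $a_*\in D(\gamma,\tau)\setminus\{0\}$. Then for every sufficiently small $\varrho>0$, either $\beta_{T_1}=\beta_{T_2}$ on $K_\varrho$, or
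\[
\int_{K_\varrho}\log|\beta_{T_1}(a)-\beta_{T_2}(a)|\,da>-\infty
\]
and the set $\{a\in K_\varrho:\beta_{T_1}(a)=\beta_{T_2}(a)\}$ is not thick. In particular, equality on a subset of $K_\varrho$ of positive measure implies equality on $K_\varrho$.
\end{theorem}

\begin{proof}
Take $\delta$ valid for both maps, and apply Proposition \ref{prop:qa} to $F=\beta_{T_1}^*-\beta_{T_2}^*$.
\end{proof}

Some hypothesis like Definition \ref{def:fa} is needed. For smooth integrable maps $(x,y)\mapsto(x+g(y),y)$, the function $\beta$ can be changed on one interval without being changed on the others.

\begin{corollary}\label{cor:billiards}
Let $\tau>2$. There is a sequence $a_n\downarrow0$, depending only on $(\gamma,\tau)$, with the following property. Let $\Omega_1,\Omega_2$ be any two tables, and let $\varrho$ be given by the boundary case of Theorem \ref{thm:rigidity}. Assume one of the following:
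\begin{enumerate}
\item $\beta_{\Omega_1}=\beta_{\Omega_2}$ on a subset of $K_\varrho$ of positive measure;
\item $\beta_{\Omega_1}(a_n)=\beta_{\Omega_2}(a_n)$ for all large $n$;
\item $\beta_{\Omega_1}(a)-\beta_{\Omega_2}(a)=O(e^{-c/a})$ as $a\to0$ in $K_\varrho$, for some $c>0$.
\end{enumerate}
Then $\beta_{\Omega_1}=\beta_{\Omega_2}$ on $D(\gamma,\tau)\cap[0,\varrho]$, and the two tables have the same Marvizi--Melrose invariants.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dioph}(ii), the set $K\cap[2^{-j-1},2^{-j}]$ has measure at least $2^{-j-2}$ for large $j$. Choose a finite $e^{-2^j}$-dense subset of it, and let $(a_n)$ list the union of these subsets in decreasing order. The $j$-th block contributes at most $-1/4$ to \eqref{eq:thick}, so every tail of the sequence is thick. The same measure bound gives $\int_{K_\varrho}da/a=\infty$. Thus each assumption excludes the second alternative of Theorem \ref{thm:rigidity}. Since $K_\varrho$ accumulates at $0$, the two asymptotic expansions at $0$ agree.
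\end{proof}

\noindent\textit{Global continuation.} Close to an ellipse the local statements can be chained together.

\begin{theorem}\label{thm:ellipse}
Let $\tau>2$ and let $\Omega_0$ be an ellipse. There is a $C^\infty$-neighbourhood of $\Omega_0$ such that, if the $\beta$-functions of two tables in it agree on a thick subset of $D(\gamma,\tau)\cap[0,1/2]$, then they agree on all of $D(\gamma,\tau)\cap[0,1/2]$.
\end{theorem}

\begin{proof}
Write $D=D(\gamma,\tau)$. By Theorem \ref{thm:KAM}(i) and Remark \ref{rem:uniform}, the boundary case of Theorem \ref{thm:rigidity} holds with one $\varrho$ for all tables near $\Omega_0$. We take $\varrho$ so small that $D\cap[\varrho/2,\varrho]$ has positive measure. Choose $c\in(\varrho,1/2)$ with $D\cap[0,1/2]\subset[0,c]$.

The invariant circles of $\Omega_0$ with rotation numbers in $(0,1/2)$ form a family $\Phi_0$ as in Theorem \ref{thm:KAM}(ii). Fix a compact interval $I\subset(0,1/2)$ containing $[\varrho/2,c]$ in its interior. For any $\gamma_1\le\gamma$, the tables close enough to $\Omega_0$ have KAM families for $D(\gamma_1/2,\tau+4)$ over $I$, with bounds independent of $\gamma_1$. Put $D_1=D(\gamma_1,\tau)$. By Remark \ref{rem:uniform} there is $\varrho_1\in(0,\varrho/2)$, independent of $\gamma_1$, such that for these tables the alternative of Theorem \ref{thm:rigidity} holds on each set
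\[
D_1\cap[a_*-\varrho_1,a_*+\varrho_1],\qquad a_*\in D_1\cap[\varrho/2,c].
\]

Using Lemma \ref{lem:dioph}(ii), fix $\gamma_1$ so that $[0,1]\setminus D_1$ has measure less than $\varrho_1/4$. This fixes the neighbourhood. Then finitely many of the above sets cover $D\cap[\varrho/2,c]$, and they can be chosen so that consecutive ones overlap in positive measure. At least one of them overlaps $D\cap[0,\varrho]$ in positive measure. Add $D\cap[0,\varrho]$ to this list. A finite union of sets that are not thick is not thick, so the $\beta$-functions agree on a thick subset of one set of the list. They then agree on that set, and successively on all the others.
\end{proof}

For general billiard-like maps, a single resonance can stop the continuation.

\begin{theorem}\label{thm:counter}
For every integer $q\ge1$ there are two analytic billiard-like maps $T_1,T_2$ with the following properties. They are twist maps of a common annulus, they have analytic invariant circles of every rotation number in $[0,\frac5{4q})\setminus\{\frac1q\}$, and
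\[
\beta_{T_1}=\beta_{T_2}\ \text{ on }\big[0,\tfrac1q\big],\qquad
\beta_{T_1}<\beta_{T_2}\ \text{ on }\big(\tfrac1q,\tfrac5{4q}\big).
\]
\end{theorem}

Theorem \ref{thm:extension} is proved in Sections \ref{sec:proof}--\ref{sec:cohom}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Proof of the main result}\label{sec:proof}

\subsection{Sketch of the proof of Theorem \ref{thm:extension}}

Let $\omega=a+is$ with $s>0$. We look for a holomorphic annulus $(z,p)$ in the complexified $(X,P)$-cylinder, parametrized by $(\psi,t)\in\T\times[0,1]$. Its boundary circles must be $(X^\mp,P^\mp)(\psi,v(\psi))$ for a complex-valued function $v$, so that $T$ maps the first to the second. The annulus must also carry a holomorphic coordinate $\theta$ in which this gluing is the translation by $\omega$. We then define $\beta_T^*(\omega)$ by formula \eqref{eq:beta}.

For $\omega\in U(\delta)$, a Taylor polynomial of the real KAM family solves this problem with an error $O(s^{16})$. The linearized problem has an inverse of norm $O(s^{-7})$ and loses no derivatives. Since $16>2\cdot7$, the contraction principle gives an exact solution, which depends holomorphically on $\omega$.

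\subsection{Notations}\label{sec:notations}

\noindent\textit{Normalized coordinates.} Put $K'=D(\gamma/2,\tau+4)$. By Lemma \ref{lem:dioph}(i), every point of $K$ is accumulated from the right by $K'$. Let $\Phi$ be a KAM family for $K'$ through $\Gamma$, given by Theorem \ref{thm:KAM}(i) or (iii).

For $a$ near $a_*$, the circle $\Phi(\T\times\{a\})$ is a graph $v=v_a(\psi)$, on which the first argument of $\Phi$ is a function $\phi_a(\psi)$. Since $\Phi$ is an embedding, $\partial_av_a|_{a=a_*}$ does not vanish. We divide $v$ by this function of $\psi$, and then take $\phi_{a_*}(\psi)$ as the new $\psi$. These changes preserve (a)--(c) of Definition \ref{def:fa}, with data of class $C^{49}$. They give
\begin{equation}\label{eq:norm}
v_a=a-a_*+O\big((a-a_*)^2\big),\qquad \phi_{a_*}(\psi)=\psi .
\end{equation}
For $a\in K'$, equation \eqref{eq:family} reads
\begin{equation}\label{eq:inv}
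T(\psi,v_a(\psi))=(\psi_1,v_a(\psi_1)),\qquad\text{where }\ \phi_a(\psi_1)=\phi_a(\psi)+a .
\end{equation}
We may differentiate this along $K'$ at $a_*$, and we obtain
\begin{equation}\label{eq:T}
T(\psi,v)=\big(\psi+a_*+\kappa(\psi)v+O(v^2),\ v+O(v^2)\big),\qquad\int_\T\kappa=1 .
\end{equation}
By (b), $\kappa>0$. Put $X_0=X(\cdot,0)$ and $M_0=X_v(\cdot,0)/X_0'$; subscripts $\psi,v,t$ denote partial derivatives. By \eqref{eq:T},
\begin{equation}\label{eq:Xv}
X^-_v(\psi,0)=X_0'(\psi)M_0(\psi),\qquad
X^+_v(\psi,0)=X_0'(\psi+a_*)\big(M_0(\psi+a_*)+\kappa(\psi)\big).
\end{equation}

After subtracting a constant from $P$, we have $P\,dX=\lambda+dG$ for a function $G$. We replace $S$ by $S+G\circ T-G$, which does not change \eqref{eq:beta}. Now $dS=P^+dX^+-P^-dX^-$, so $S$ is also holomorphic in $v$. Since $T$ preserves $d\lambda$, the Jacobian $J=P^\pm_vX^\pm_\psi-P^\pm_\psi X^\pm_v$ is the same for both signs. It has the form
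\begin{equation}\label{eq:J}
J(\psi,v)=v^\ell\big(J_0(\psi)+O(v)\big),
\end{equation}
where $\ell=1$ in the boundary case and $\ell=0$ in the interior case. The real function $J_0$ has no zeros. By \eqref{eq:T} and the invariance of $d\lambda$, it satisfies $J_0(\psi+a_*)=J_0(\psi)$.

\medskip
\noindent\textit{Function spaces.} Let $Q=\T\times[0,1]$, with coordinates $(\psi,t)$. For functions on $Q$ we write $f|_0$ and $f|_1$ for the traces at $t=0$ and $t=1$, and
\[
[f]=f|_1-f|_0,\qquad \{f,g\}=f_\psi g_t-f_tg_\psi .
\]
We use the complex Sobolev spaces $H^j(Q)$ and $H^{j-1/2}(\T)$. For $j\ge2$ they are algebras, and the traces map the first to the second. Let $\cE(f_0,f_1)$ be the harmonic function on $Q$ with traces $f_0,f_1$. The operator $\cE$ is bounded from $H^{j-1/2}(\T)^2$ to $H^j(Q)$. Let $H^j_\sharp(Q)$ be the subspace of $H^j(Q)$ defined by $[f]=0$ and $\iint_Qf=0$. For $j\in\{3,5\}$ set
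\[
\cU^j=H^{j-1/2}(\T)\times H^j(Q)\times H^j_\sharp(Q)\times\C,\qquad
\cV^j=H^{j-1}(Q)^2\times H^{j-1/2}(\T)^2 .
\]

\medskip
\noindent\textit{The equation.} Define
\[
z_*(\psi,t)=X_0(\psi+ta_*),\qquad
z_1(\psi,t)=X_0'(\psi+ta_*)\Big(M_0(\psi+ta_*)+t\,\kappa\big(\psi+(t-1)a_*\big)\Big).
\]
By \eqref{eq:Xv}, the real function $\chi=z_1-\cE\big(X^-_v(\cdot,0),X^+_v(\cdot,0)\big)$ vanishes on $\partial Q$. For a small function $v:\T\to\C$ put
\[
Z(v)=z_*+\cE\big(X^-(\cdot,v)-X^-(\cdot,0),\ X^+(\cdot,v)-X^+(\cdot,0)\big)+\chi\int_\T v .
\]
Then $Z(v)$ is real when $v$ is real, and
\begin{equation}\label{eq:Z}
Z(v)|_0=X^-(\cdot,v),\qquad Z(v)|_1=X^+(\cdot,v),\qquad Z(0)=z_*,\qquad DZ(0)\,1=z_1 .
\end{equation}
For $u=(v,p,w,\nu)\in\cU^j$ and $\omega\in\C$ we always write
\[
z=Z(v),\qquad\theta=\psi+t\omega+w .
\]
Thus $[\theta]=\omega$, and the two traces of $\theta_\psi$ are equal. We denote them by $\theta'$. Finally we define
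\begin{align*}
\cF(u,\omega)&=\Big(\{z,p\},\ \{z,\theta\},\ p|_0-P^-(\cdot,v),\ p|_1-P^+(\cdot,v)-\nu\Big),\\
B(u)&=\int_\T S(\psi,v(\psi))\,\theta'(\psi)\,d\psi .
\end{align*}
The first two components of $\cF=0$ say that $p$ and $\theta$ are holomorphic functions of $z$. The constant $\nu$ serves only to make the linearized operator surjective.

Each of $X^\pm-\psi$, $P^\pm$, $S$ is a power series in $v$ whose coefficients grow at most geometrically in $C^5(\T)$. So substituting a function $v$ into it is a bounded holomorphic operation on a ball around $0$ in $H^{j-1/2}(\T)$. Let $u_*=(0,P(\psi+ta_*,0),0,0)$. For $j=3$ and $j=5$, the maps $\cF$, with values in $\cV^j$, and $B$ are therefore holomorphic on a fixed ball around $(u_*,a_*)$ in $\cU^j\times\C$. By Cauchy's estimates we may assume that they are bounded there together with their first two derivatives.

Below, $\delta$ is small and $C$ denotes constants independent of $\omega$ and $\delta$.

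\subsection{Proof of Theorem \ref{thm:extension}}

We need two propositions, whose proofs are postponed to Sections \ref{sec:approx} and \ref{sec:linear}.

\begin{proposition}\label{prop:approx}
There is a Lipschitz curve $a\mapsto u_a\in\cU^5$, defined for real $a$ near $a_*$, with $u_{a_*}=u_*$ and $B(u_a)=\beta_T(a)$ for $a\in K$. There is also a continuous map $u^0=(v^0,p^0,w^0,0):U(\delta)\to\cU^5$ such that, for $\omega=a+is\in U(\delta)$,
\begin{enumerate}
\item[(i)] $\|u^0(\omega)-u_a\|_{\cU^5}\le Cs$ and $\|v^0(\omega)-(\omega-a_*)\|_{H^{9/2}}\le C|\omega-a_*|^2$;
\item[(ii)] $\|\cF(u^0(\omega),\omega)\|_{\cV^5}\le Cs^{16}$;
\item[(iii)] the function $\theta=\psi+t\omega+w^0(\omega)$ satisfies $\im(\theta_t/\theta_\psi)\ge s/C$ on $Q$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:linear}
For $\omega=a+is\in U(\delta)$, the operator $D_u\cF(u^0(\omega),\omega):\cU^3\to\cV^3$ is invertible, and its inverse has norm at most $Cs^{-7}$.
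\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Fix $\omega=a+is\in U(\delta)$, and let $L=D_u\cF(u^0(\omega),\omega)$. Let $\mathcal B$ be the closed ball of radius $s^8$ around $u^0(\omega)$ in $\cU^3$. For $|\omega'-\omega|<s^{16}$ consider
\[
\Psi_{\omega'}(u)=u-L^{-1}\cF(u,\omega'),\qquad u\in\mathcal B .
\]
By the two propositions and the bounds on the derivatives of $\cF$,
\[
\|D\Psi_{\omega'}\|\le Cs^{-7}(s^8+s^{16}),\qquad
\|\Psi_{\omega'}(u^0(\omega))-u^0(\omega)\|_{\cU^3}\le Cs^9 .
\]
For small $\delta$, the map $\Psi_{\omega'}$ is therefore a contraction of $\mathcal B$ with ratio at most $1/2$. Hence $\cF(\cdot,\omega')$ has exactly one zero $u(\omega';\omega)$ in $\mathcal B$, and it lies within $Cs^9$ of $u^0(\omega)$. This zero is a uniform limit of iterates, so it is holomorphic in $\omega'$.

Put $u(\omega)=u(\omega;\omega)$. Since $u^0$ is continuous and $Cs^9<s^8/2$, we have $u(\omega')\in\mathcal B$ for all $\omega'$ close enough to $\omega$. By uniqueness, $u(\omega')=u(\omega';\omega)$ for these $\omega'$. So $u$ is holomorphic on $U(\delta)$, and so is
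\[
\beta_T^*(\omega)=B(u(\omega)).
\]
If $a'\in K$ and $|a'-a_*|<\delta$, then
\[
|\beta_T^*(\omega)-\beta_T(a')|\le C\|u(\omega)-u_{a'}\|_{\cU^3}\le C\big(s^9+s+|a-a'|\big)\le C|\omega-a'| . \qedhere
\]
\end{proof}

\section{Approximate solutions -- Proof of Proposition \ref{prop:approx}}\label{sec:approx}

\noindent\textit{Real rotation numbers.} For real $a$ near $a_*$, with $a\ge0$ in the boundary case, the function $x_a(\psi)=X(\psi,v_a(\psi))$ is a diffeomorphism of $\R$. Define on $Q$
\[
z_a=Z(v_a),\qquad\xi_a=x_a^{-1}\circ z_a,\qquad p_a=P(\xi_a,v_a(\xi_a)),\qquad\theta_a=\phi_a(\xi_a).
\]
Let $w_a$ be $\theta_a-\psi-t[\theta_a]$ minus its mean, and put $u_a=(v_a,p_a,w_a,0)$. At $a=a_*$ we have $\xi_a=\psi+ta_*$, so $u_{a_*}=u_*$.

By the Sobolev embedding, $\cE$ loses at most two classical derivatives. All these functions are therefore of class $C^{40}$ in $(\psi,t,a)$, and $a\mapsto u_a$ is a $C^{32}$ curve in $\cU^5$. In the boundary case we extend this curve to $a<0$ by its Taylor polynomial of degree $32$ at $0$. It remains real-valued.

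Since $z_a$, $p_a$, $\theta_a$ are functions of $\xi_a$, we have $\{z_a,p_a\}=\{z_a,\theta_a\}=0$. By \eqref{eq:Z}, $\xi_a|_0=\psi$, so $p_a|_0=P^-(\cdot,v_a)$. If $a\in K'$, then \eqref{eq:Z} and \eqref{eq:inv} give $\xi_a|_1=\psi_1$. Hence $p_a|_1=P^+(\cdot,v_a)$ and $[\theta_a]=a$. So for all such $a$,
\[
\cF(u_a,a)=0,\qquad B(u_a)=\int_\T S(\psi,v_a(\psi))\,\phi_a'(\psi)\,d\psi=\beta_T(a),
\]
where we used \eqref{eq:beta}.

The $C^{32}$ curve $e(a)=\cF(u_a,a)\in\cV^5$ thus has zeros accumulating at each point of $K$ near $a_*$. At these points it vanishes together with its first $32$ derivatives. By Taylor's formula,
\begin{equation}\label{eq:flat}
\|e^{(k)}(a)\|_{\cV^5}\le C\dist(a,K)^{32-k},\qquad0\le k\le32,\quad|a-a_*|<\delta .
\end{equation}

\medskip
\noindent\textit{Complex rotation numbers.} Set
\[
\pi_a(\zeta)=\sum_{k=0}^{31}\frac{\zeta^k}{k!}\,\partial_a^ku_a,\qquad u^0(a+is)=\pi_a(is).
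\]
Item (i) follows from this definition and \eqref{eq:norm}.

The function $g(\zeta)=\cF(\pi_a(\zeta),a+\zeta)$ is holomorphic and bounded on a disc around $0$, uniformly in $a$. For real $\zeta$ it equals $e(a+\zeta)+O(\zeta^{32})$, so $g^{(k)}(0)=e^{(k)}(a)$ for $k<32$. On $U(\delta)$ we have $\dist(a,K)<s^{1/2}$. Hence \eqref{eq:flat} gives
\[
\|g(is)\|_{\cV^5}\le C\sum_{k=0}^{32}\dist(a,K)^{32-k}s^k\le Cs^{16},
\]
which is (ii).

For (iii), let $\mu_a(\zeta)\in C^0(Q)$ be the quotient $z_t/z_\psi$ associated with $\pi_a(\zeta)$. It is holomorphic and bounded on a fixed disc around $0$, and $\mu_a(0)$ and $\mu_a'(0)$ are real. By \eqref{eq:norm} and \eqref{eq:Z},
\[
\mu_{a_*}'(0)=\frac{(\partial_t-a_*\partial_\psi)z_1}{\partial_\psi z_*}=\kappa\big(\psi+(t-1)a_*\big)>0 ,
\]
because $\partial_t-a_*\partial_\psi$ annihilates functions of $\psi+ta_*$. For small $\delta$ it follows that
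\[
\im\mu_a(is)=s\mu_a'(0)+O(s^2)\ge\tfrac s2\min\kappa .
\]
Finally, $\theta_t/\theta_\psi-z_t/z_\psi=\{z,\theta\}/(z_\psi\theta_\psi)=O(s^{16})$ by (ii). This proves (iii). \qed

\section{Linearized equation -- Proof of Proposition \ref{prop:linear}}\label{sec:linear}

We reduce the linearized equation to two scalar equations of the following type. The lemma is proved in Section \ref{sec:cohom}.

\begin{lemma}\label{lem:cohom}
Let $\omega=a+is\in U(\delta)$ and $\theta=\psi+t\omega+w^0(\omega)$. Given $g\in H^2(Q)$ and $h\in H^{5/2}(\T)$, the problem
\[
\{\theta,f\}=g,\qquad[f]=h
\]
has a solution $f\in H^3(Q)$ if and only if $\iint_Qg=\int_\T\theta'h$. The solution is unique up to an additive constant, and the one with mean zero satisfies
\[
\|f\|_{H^3}\le Cs^{-3}\big(\|g\|_{H^2}+\|h\|_{H^{5/2}}\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
In this proof $v,p,z,\theta$ are those of $u^0(\omega)$. The functions $X^\pm$, $P^\pm$, $J$ and their derivatives are evaluated at $(\psi,v(\psi))$. We write $\cF(u^0(\omega),\omega)=(e_1,e_2,e_3,e_4)$. The sign $\approx$ means equality up to an operator of norm $O(s^{16})$ from $\cU^3$ to the relevant factor of $\cV^3$.

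\medskip
\noindent\textit{Change of unknowns.} Put $m=p_\psi/z_\psi$ and $n=\theta_\psi/z_\psi$. Since $\|u^0(\omega)-u_*\|_{\cU^5}\le C|\omega-a_*|$, the functions $m$, $n^{\pm1}$ and $z_\psi^{\pm1}$ are bounded in $H^4(Q)$. Given $\dot u=(\dot v,\dot p,\dot w,\dot\nu)\in\cU^3$, let $\dot z=DZ(v)\dot v$, and define $R,\Theta\in H^3(Q)$ by
\begin{equation}\label{eq:change}
\dot p=m\dot z+nR,\qquad\dot w=n\dot z+\Theta .
\end{equation}
The traces of $\dot z$ are $X_v^\mp\dot v$. So the constraint $[\dot w]=0$ becomes
\begin{equation}\label{eq:jump}
[\Theta]=-\sigma\dot v,\qquad\sigma=\theta'\Big(\frac{X^+_v}{z_\psi|_1}-\frac{X^-_v}{z_\psi|_0}\Big).
\end{equation}

\medskip
\noindent\textit{Interior equations.} We have $p_\psi=mz_\psi$ and $p_t=mz_t+e_1/z_\psi$. Substituting these relations, and then comparing their mixed derivatives, we find
\[
\{\dot z,p\}=m\{\dot z,z\}+\dot z_\psi\,e_1/z_\psi,\qquad\{z,m\}=(e_1/z_\psi)_\psi .
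\]
The same identities hold with $(\theta,n,e_2)$ in place of $(p,m,e_1)$. In particular $\{z,m\}$ and $\{z,n\}$ are $O(s^{16})$ in $H^3(Q)$. Moreover $\{\theta,f\}=n\{z,f\}-f_\psi e_2/z_\psi$ for every $f$. By the Leibniz rule, the first two components of $D_u\cF\,\dot u$ are
\[
\{\dot z,p\}+\{z,\dot p\}\approx n\{z,R\}\approx\{\theta,R\},\qquad
\{\dot z,\theta\}+\{z,\dot w\}\approx\{z,\Theta\}\approx n^{-1}\{\theta,\Theta\}.
\]

\medskip
\noindent\textit{Boundary equations.} At $t=0$ we have $z_\psi=X^-_\psi+X^-_vv'$ and $p_\psi=P^-_\psi+P^-_vv'+e_3'$. Therefore
\[
(P^-_v-mX^-_v)\,z_\psi=J-X^-_ve_3'\qquad\text{at }t=0 .
\]
The same holds at $t=1$ with $X^+$, $P^+$, $e_4$, and with the same $J$. We conclude that $D_u\cF\approx\cL$, where
\[
\cL\dot u=\Big(\{\theta,R\},\ \ n^{-1}\{\theta,\Theta\},\ \ \frac{\theta'R|_0-J\dot v}{z_\psi|_0},\ \ \frac{\theta'R|_1-J\dot v}{z_\psi|_1}-\dot\nu\Big).
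\]

\medskip
\noindent\textit{Nondegeneracy.} By \eqref{eq:J} and Proposition \ref{prop:approx}(i), we have $J=(\omega-a_*)^\ell\big(J_0+O(\delta)\big)$ in $H^{5/2}(\T)$. By \eqref{eq:Xv},
\[
\theta'=1+O(\delta),\qquad\sigma=\kappa+M_0(\cdot+a_*)-M_0+O(\delta).
\]
The function $\big(M_0(\cdot+a_*)-M_0\big)/J_0$ has mean zero, because $J_0$ is invariant under the translation by $a_*$. Also $\int\kappa/J_0\neq0$, because $\kappa$ and $J_0$ have constant signs. Hence, for small $\delta$,
\begin{equation}\label{eq:twist}
\|J^{-1}\|_{H^{5/2}}\le C|\omega-a_*|^{-\ell}\le Cs^{-1},\qquad
\Big|\int_\T\frac{\sigma\,\theta'^2}{J}\Big|\ge C^{-1}|\omega-a_*|^{-\ell}.
\end{equation}

\medskip
\noindent\textit{Inversion of $\cL$.} We solve $\cL\dot u=(g_1,g_2,h_0,h_1)$ for data of norm at most $1$ in $\cV^3$. The last two equations are equivalent to
\begin{equation}\label{eq:bdry}
\theta'[R]=z_\psi|_1\,(h_1+\dot\nu)-z_\psi|_0\,h_0,\qquad
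\dot v=J^{-1}\big(\theta'R|_0-z_\psi|_0\,h_0\big).
\end{equation}
We have $\int_\T z_\psi|_1=1$. So the solvability condition of Lemma \ref{lem:cohom} for $\{\theta,R\}=g_1$ holds for exactly one value of $\dot\nu$, and $|\dot\nu|\le C$. The lemma then gives $R=R_0+r$, where $\|R_0\|_{H^3}\le Cs^{-3}$ and $r\in\C$ is free.

By \eqref{eq:jump}, the equation $\{\theta,\Theta\}=ng_2$ is solvable if and only if
\[
\iint_Qng_2=-\int_\T\theta'\sigma\dot v .
\]
Insert $\dot v$ from \eqref{eq:bdry}. This gives a linear equation for $r$, with coefficient $-\int\sigma\theta'^2/J$. By \eqref{eq:twist} it has a unique solution, with $|r|\le Cs^{-3}$, and then $\|\dot v\|_{H^{5/2}}\le Cs^{-4}$. The lemma now gives $\Theta$ up to a constant, which is fixed by $\iint_Q\dot w=0$. We get $\|\Theta\|_{H^3}\le Cs^{-7}$.

Returning to \eqref{eq:change}, we see that $\cL$ is bijective and $\|\cL^{-1}\|\le Cs^{-7}$. Since $\|D_u\cF-\cL\|\le Cs^{16}$, a Neumann series completes the proof.
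\end{proof}

\section{Cohomological equation -- Proof of Lemma \ref{lem:cohom}}\label{sec:cohom}

Since $\{\theta,f\}=(\theta_\psi f)_t-(\theta_tf)_\psi$, we have
\begin{equation}\label{eq:stokes}
\iint_Q\{\theta,f\}=\int_\T\theta'[f].
\end{equation}
So the condition is necessary. After subtracting $\cE(0,h)$ from $f$, we may assume that $h=0$ and $\iint_Qg=0$.

Put $\mu=\theta_t/\theta_\psi$. This function is bounded in $H^4(Q)\subset C^2(Q)$, and $\im\mu\ge s/C$ by Proposition \ref{prop:approx}(iii). We claim that
\[
\mathcal D_\mu:H^3_\sharp(Q)\times\C\to H^2(Q),\qquad\mathcal D_\mu(f,k)=f_t-\mu f_\psi+k,
\]
is invertible, with an inverse of norm at most $Cs^{-3}$. The lemma follows from the claim. Indeed, $\mathcal D_\mu(f,k)=g/\theta_\psi$ means $\{\theta,f\}+k\theta_\psi=g$, and \eqref{eq:stokes} then forces $k=0$.

We first prove the estimate. Let $f\in H^1(Q)$ satisfy $[f]=0$, so that $f\in H^1(\T^2)$. By Parseval's identity $\iint f_t\overline{f_\psi}$ is real, and clearly $\iint\overline{f_\psi}=0$. Hence $G=f_t-\mu f_\psi+k$ satisfies
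\[
\im\iint_QG\,\overline{f_\psi}=-\iint_Q(\im\mu)\,|f_\psi|^2,
\qquad\text{and so}\qquad
\|f_\psi\|_{L^2}\le Cs^{-1}\|G\|_{L^2}.
\]
If $f\in H^3_\sharp(Q)$, we apply this to $f$, $f_\psi$ and $f_{\psi\psi}$ in turn. The right-hand sides of their equations are
\[
G,\qquad G_\psi+\mu_\psi f_\psi,\qquad G_{\psi\psi}+2\mu_\psi f_{\psi\psi}+\mu_{\psi\psi}f_\psi .
\]
We obtain $\|\partial_\psi^jf\|_{L^2}\le Cs^{-j}\|G\|_{H^2}$ for $j=1,2,3$. This bounds $k=\iint(G+\mu f_\psi)$. The relation $f_t=G-k+\mu f_\psi$ then bounds the remaining derivatives of order at most $3$, by induction on the number of $t$-derivatives and with no further loss in $s$. With Poincar\'e's inequality we get
\[
\|f\|_{H^3}+|k|\le Cs^{-3}\|G\|_{H^2}.
\]

This estimate holds uniformly for the coefficients $(1-r)i+r\mu$, $0\le r\le1$. By the method of continuity it remains to show that $\mathcal D_i$ is onto. Let $G=G_j(t)e^{2\pi ij\psi}$. For $j\neq0$ we solve $f_j'+2\pi jf_j=G_j$ with $f_j(0)=f_j(1)$. For $j=0$ we take $k=\int_0^1G_0$ and integrate. Finite sums of such functions $G$ are dense in $H^2(Q)$, and the range of $\mathcal D_i$ is closed by the estimate. This proves the claim. \qed

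\section{A resonance that stops the continuation -- Proof of Theorem \ref{thm:counter}}\label{sec:counter}

It suffices to treat $q=1$, since the rescaling $(x,y)\mapsto(x/q,y/q)$ gives the general case. We take a pendulum-like Hamiltonian and deform the one-form, so that the actions change on only one side of the separatrix.

\medskip
\noindent\textit{The maps.} For small $\varepsilon>0$ and $-1/4<y<2$, put
\[
N(y)=(y-1)\sqrt{\tfrac{2y+1}{3}},\qquad
A_\pm(y)=\tfrac12\Big(\sqrt{N^2+4\varepsilon y^6}\pm N\Big),\qquad
G(x,y)=A_-+A_+e^{2\pi ix}.
\]
These functions are real-analytic. We have $A_+-A_-=N$ and $A_+A_-=\varepsilon y^6$, and $A_+=O(y^6)$ at $y=0$. Define
\[
W=|G|^2=\tfrac23y^3-y^2+\tfrac13+2\varepsilon y^6(1+\cos2\pi x),\qquad
\eta=\im(\overline G\,dG),\qquad\lambda_r=y^2dx+r\eta .
\]
The form $\eta$ is real-analytic and equals $O(y^6)\,dx+O(y^5)\,dy$. So $d\lambda_r=2y(1+rf)\,dy\wedge dx$ with a real-analytic $f=O(y^4)$. For small $r\ge0$, the vector field $Y_r$ defined by $\iota_{Y_r}d\lambda_r=-dW$ is
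\[
\dot x=\frac{y-1+6\varepsilon y^4(1+\cos2\pi x)}{1+rf},\qquad
\dot y=\frac{2\pi\varepsilon y^5\sin2\pi x}{1+rf}.
\]
Let $T^{(r)}$ be its time-one map followed by the translation $x\mapsto x+1$ of the lift. Then
\[
T^{(r)}(x,y)=\big(x+y+O(y^4),\ y+O(y^5)\big),\qquad (T^{(r)})^*\lambda_r-\lambda_r=dS_r ,
\]
where $S_r$ is the integral of $\lambda_r(Y_r)-W$ along the flow for unit time. So $T^{(r)}$ is an analytic billiard-like map. If $\varepsilon$ is small and then $r$ is small, it is $C^1$-close to $(x+y,y)$ for $-1/8\le y\le7/4$. It is then a twist map of the invariant annulus $\{y\ge0,\ W\le1/3\}$.

\medskip
\noindent\textit{Invariant circles.} For each $x$, the function $W(x,\cdot)$ decreases from $W(x,0)=1/3$ to a minimum at a point $y_*(x)\in(0,1]$. It then increases, and $W(x,3/2)\ge1/3$. Let $E_*=\max_xW(x,y_*(x))$. This number lies in $(0,4\varepsilon]$, and it is attained at the equilibrium $(0,y_*(0))$.

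For $E_*<E<1/3$, the level $\{W=E,\ y>0\}$ consists of a lower and an upper analytic graph. Each is a closed orbit of $Y_r$. Let $c_r(E)$ be the integral of $\lambda_r$ over one of them, oriented by increasing $x$. Then $c_r'(E)=\oint dx/\dot x$ is its signed period. So its rotation number $a$ under $T^{(r)}$, and the corresponding value \eqref{eq:beta}, are
\begin{equation}\label{eq:pendulum}
a=1+\frac1{c_r'(E)},\qquad\beta_{T^{(r)}}(a)=(a-1)\,c_r(E)-E .
\end{equation}
The periods become infinite as $E\downarrow E_*$. As $E\uparrow1/3$, the rotation number tends to $0$ on the lower graphs, and to a number close to $3/2$ on the upper ones. Thus the lower graphs realize all $a\in(0,1)$, and the upper graphs realize all $a\in(1,5/4)$.

\medskip
\noindent\textit{Comparison of the actions.} The only zero of $G$ is the point $(1/2,1)$, and $\eta=W\,d\arg G$ elsewhere. The winding number of $G$ is $0$ along $\{y=0\}$, where $A_->A_+=0$. It is $1$ along $\{y=3/2\}$, where $A_+>A_->0$. Since $y_*(1/2)=1$, the lower graphs pass below the zero of $G$ and the upper graphs pass above it. Hence
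\[
c_r(E)=c_0(E)\ \text{ on lower graphs},\qquad c_r(E)=c_0(E)+2\pi rE\ \text{ on upper graphs}.
\]
By \eqref{eq:pendulum} and continuity, $\beta_{T^{(r)}}=\beta_{T^{(0)}}$ on $[0,1]$.

On the upper graphs, $a$ increases with $E$ by the twist condition. So $c_r$ is concave there, and \eqref{eq:pendulum} becomes
\[
\beta_{T^{(r)}}(a)=\max_{E_*<E<1/3}\Big((a-1)\big(c_0(E)+2\pi rE\big)-E\Big),\qquad1<a<\tfrac54 .
\]
The right-hand side is strictly increasing in $r$. We take $T_1=T^{(0)}$ and $T_2=T^{(r)}$ for a small $r>0$. \qed

\appendix

\section{Billiard models}\label{app:models}

We prove Proposition \ref{prop:examples}. Birkhoff and outer billiard maps are billiard-like in Lazutkin coordinates, see \cite{Laz73,Douady} and \cite[Appendix A]{FKT}. Symplectic and outer length billiards, which are also treated in \cite{FKT}, are covered here only for analytic tables.

\subsection{Birkhoff billiards}

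Let $h$ be the support function of the table. Describe a collision by the direction $\varphi$ of the outer normal and by the angle $\alpha$ between the outgoing ray and the tangent. Following Bialy and Mironov \cite{BM}, describe an oriented line by the direction of its right normal and by its signed distance to the origin. The incoming ($-$) and outgoing ($+$) lines have normal direction $\varphi\pm\alpha$ and distance $h(\varphi)\cos\alpha\pm h'(\varphi)\sin\alpha$. The outgoing line is the incoming line of the next collision. So we can take
\[
X^\pm=\frac{\varphi\pm\alpha}{2\pi},\qquad P^\pm=-2\pi\big(h(\varphi)\cos\alpha\pm h'(\varphi)\sin\alpha\big).
\]
These functions are entire in $\alpha$. Moreover
\[
dP^\pm\wedge dX^\pm=(h+h'')\sin\alpha\,d\alpha\wedge d\varphi,
\]
which is the usual invariant area form. Along the boundary circle we take $(\psi,v)=(\varphi/2\pi,\alpha)$.

The billiard map is a twist map in the coordinates $(\varphi,\alpha)$. It is also a twist map in the coordinates $(X,P)$, because moving the incoming line parallel to itself changes $\varphi$, and $X^+=\varphi/\pi-X^-$. By Birkhoff's theorem, an interior circle $\Gamma$ is a Lipschitz graph in both systems of coordinates. Since $\Gamma$ is a smooth curve, it is a smooth graph $\alpha=\alpha_*(\varphi)$, and $X|_\Gamma$ is a diffeomorphism. We take $(\psi,v)=(\varphi/2\pi,\alpha-\alpha_*(\varphi))$.

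\subsection{Outer billiards}

Let $g:\T\to\C$ be a regular positively oriented parametrization of the boundary, with the origin inside the table. The map sends $\zeta^-$ to $\zeta^+$, where $\zeta^\pm=g(\psi)\pm vg'(\psi)$. Put
\[
P^\pm=\pi\,(g\pm vg')(\bar g\pm v\bar g'),\qquad
X^\pm=\frac{\arg g}{2\pi}+\frac1{4\pi i}\log\frac{1\pm vg'/g}{1\pm v\bar g'/\bar g}.
\]
These functions are holomorphic for small $v$. For real $v$ they equal $\pi|\zeta^\pm|^2$ and $\arg\zeta^\pm/2\pi$, so $dP\wedge dX$ is the Euclidean area form. Finally, $\arg g$ has positive derivative.

\subsection{Analytic billiard-like maps and standard maps}

For an analytic billiard-like map with $\lambda=\lambda_1dx+\lambda_2dy$, take $(\psi,v)=(x,y)$, $X=x$ and $P=\lambda_1-\int_0^y\partial_x\lambda_2\,dy$. For a standard map with an interior circle $y=y_*(x)$, take $X=\psi=x$, $P=y$ and $v=y-y_*(x)$. Then $X^\pm$ and $P^\pm$ are affine in $v$.

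\section{Technical results}

\begin{lemma}\label{lem:dioph}
\begin{enumerate}
\item[(i)] The set $D(\gamma,\tau)$ is contained in $D(\gamma/2,\tau+4)$, and each of its points is accumulated from the right by $D(\gamma/2,\tau+4)$.
\item[(ii)] If $\tau>2$ and $0<\epsilon\le1$, then $[0,\epsilon]\setminus D(\gamma,\tau)$ has measure at most $C_\tau\,\gamma\,\big(\epsilon/(1-\gamma)\big)^{\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion is clear. The complement of $D(\gamma/2,\tau+4)$ is the union of the intervals with centre $m/n$, $m\neq0$, and radius $\frac\gamma2|m|n^{-\tau-5}$. Let $a\in D(\gamma,\tau)$ and $0<\epsilon<1$, and suppose that such an interval meets $(a,a+\epsilon)$. Then $|m|\le2(|a|+1)n$, and
\[
\gamma|m|n^{-\tau-1}\le|a-m/n|\le\epsilon+\tfrac\gamma2|m|n^{-\tau-5}.
\]
Hence $n\ge n_\epsilon:=(\gamma/2\epsilon)^{1/(\tau+1)}$. The total length of these intervals is at most
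\[
C\sum_{n\ge n_\epsilon}n^{-\tau-3}=O\big(\epsilon^{(\tau+2)/(\tau+1)}\big)=o(\epsilon).
\]
So they do not cover $(a,a+\epsilon)$ when $\epsilon$ is small.

(ii) Put $\epsilon'=\epsilon/(1-\gamma)$. The interval with centre $m/n$ and radius $\gamma|m|n^{-\tau-1}$ meets $[0,\epsilon]$ only if $1\le m\le\epsilon'n$. The total length of these intervals is at most
\[
2\gamma\,\epsilon'^2\sum_{n\ge1/\epsilon'}n^{1-\tau}\le C_\tau\,\gamma\,\epsilon'^{\,\tau}. \qedhere
\]
\end{proof}

\end{document}
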